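\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Example}[thm]{Example}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{example}{\begin{Example}\rm}{\end{Example}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newenvironment{proof}{{\noindent\bf Proof.}}{\Punkt}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cg}{{\mathfrak g}}
\newcommand{\sub}{\subseteq}
\newcommand{\mto}{\mapsto}
\newcommand{\LS}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
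\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\id}{id}
\begin{document}
\begin{center}
{\Large\bf Locally compact contraction groups\\[1.3mm]
without rank-one factors are linear}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
\noindent
Let $G$ be a locally compact group with a contractive automorphism~$\alpha$.
If $G$ is torsion-free, it is known to be linear over local fields, but torsion
examples need not be. We show that linearity can only fail if $G$ has a
\emph{rank-one factor}: a non-trivial torsion quotient on which a finite index
subgroup of the centralizer of $\alpha$ in $\Aut(G)$ acts through powers
of~$\alpha$. If there is none, then $G$ is a closed unipotent subgroup of a product
of general linear groups over local fields, and the multiplication of its torsion
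part is given by polynomials in finitely many field embeddings.
We deduce a group-theoretic characterization of the linear contraction groups,
and a counterpart in positive characteristic of theorems of Siebert and Wang,
which recognizes unipotent algebraic groups by their dilations.
\end{abstract}
{\bf Classification:} Primary 22D05; secondary 20E36, 20F18, 20G25, 20J06, 22D45

\section*{Introduction and statement of results}
By a \emph{contraction group} we mean a locally compact group $G$ together with an
automorphism $\alpha$ such that $\alpha^n(x)\to e$ as $n\to\infty$, for every
$x\in G$. Work of Siebert~\cite{Sie} and of Gl\"ockner and Willis \cite{GW1,GW2}
provides a canonical decomposition
\begin{equation}\label{deco}
G=G_e\times G_{p_1}\times\cdots\times G_{p_n}\times\tor(G)
\end{equation}
into a real Lie group, finitely many $p$-adic Lie groups and a torsion group.
The Lie factors are unipotent algebraic groups, by \cite{Sie} and by a theorem
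of Wang~\cite{Wan}. Thus, in characteristic zero, a single contraction forces
a group to be algebraic.

The torsion factor behaves differently. Besides unipotent groups over
$\bF_p\LS{t}$, one meets shifts over arbitrary finite groups, and the uncountable
family of central extensions of $\bF_p\LS{t}$ by itself found in~\cite{GW2}.
The strongest general result is that locally pro-$p$ contraction groups are
nilpotent (\cite{GW3}; see \cite{Bea} for a second proof). Lie contraction groups in
positive characteristic were studied in \cite{Glo}, where the analytic structure
is part of the hypotheses. The purpose of this article is to explain when
a torsion contraction group is governed by matrices over a local field,
with no such structure given in advance.

Call $(G,\alpha)$ \emph{linear} if there is an injective continuous homomorphism
from $G$ to a finite product of general linear groups over local fields,
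under which $\alpha$ is induced by an inner automorphism of the product.
Let $\Aut(G,\alpha)$ be the group of automorphisms of $G$ commuting with~$\alpha$.
A \emph{rank-one factor} of $(G,\alpha)$ is a non-trivial torsion quotient $G/N$,
by an $\alpha$-stable closed normal subgroup, such that the elements of some finite index subgroup
of $\Aut(G,\alpha)$ stabilize $N$ and act on $G/N$ as powers of~$\alpha$.
Our main result says that every contraction group is linear or has a rank-one
factor.

\medskip\noindent
{\bf Theorem A.} \emph{Let $(G,\alpha)$ be a contraction group without rank-one factors.
Then there are local fields $\K_1,\ldots,\K_s$ and a homomorphism
\[
G\rtimes\Aut(G,\alpha)\to\GL_{n_1}(\K_1)\times\cdots\times\GL_{n_s}(\K_s)
\]
which maps $G$ homeomorphically onto a closed subgroup of the product of the upper
unitriangular groups. In particular, $G$ is nilpotent and linear.}

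\medskip
One additional automorphism can suffice. The hypothesis holds whenever some
$\beta\in\Aut(G,\alpha)$ satisfies no relation $\beta^m=\alpha^n$ with $m\neq0$ on a
non-trivial torsion quotient. No assumption is made on the composition factors of~$G$
or on its nilpotency class.

In the situation of Theorem~A, the group law has a finite description.

\medskip\noindent
{\bf Theorem B.} \emph{Let $(G,\alpha)$ be a contraction group without rank-one factors
which is a $p$-group, and $K:=\bF_p\LS{t}$. Then there are a finite extension $K'$ of~$K$,
a finite set $\Theta$ of continuous field embeddings $K\to K'$ and a homeomorphism
$G\to K^d$, $x\mto(x_1,\ldots,x_d)$, such that
\[
(xy)_i=x_i+y_i+P_i\quad\mbox{for all $x,y\in G$ and $1\leq i\leq d$,}
\]
where $P_i$ is a polynomial over $K'$ in the $\sigma(x_j)$ and $\sigma(y_j)$ with
$j<i$ and $\sigma\in\Theta$.}

\medskip
The embeddings cannot be dispensed with, as $G$ need not be algebraic
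(Example~\ref{suzuki}). They disappear if $G$ carries dilations with integer weights.
This gives a version of the theorems of Siebert and Wang in positive characteristic.

\medskip\noindent
{\bf Theorem C.} \emph{Let $k=\bF_q\LS{t}$, let $G$ be a locally compact group and
$c\mto\delta_c$ a homomorphism $k^\times\to\Aut(G)$ such that $\delta_t$ is contractive.
Assume that $G$ has a finite subnormal series of closed $\delta$-stable subgroups, each
factor of which is isomorphic to $(k,+)$ with the action $\delta_c(x)=c^nx$, for some
$n\geq1$ depending on the factor. Then $G$ is isomorphic, as a topological group, to the group of
$k$-points of a split unipotent algebraic group over~$k$.}

\medskip
Finally, Theorem~A has a converse, once we pass to subgroups.

\medskip\noindent
{\bf Theorem D.} \emph{A contraction group is linear if and only if it is isomorphic to a
closed $\alpha$-stable subgroup of a contraction group without rank-one factors.}

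\medskip
The notion of a rank-one factor is borrowed from the rigidity theory of commuting Anosov
diffeomorphisms; see in particular the theorem of Rodriguez Hertz and Z.~Wang~\cite{RW}.
There the underlying nilmanifold is given and the action is shown to be algebraic. Here the
structure of the underlying group is what has to be found, and the methods are unrelated.
Our starting point is the description of equivariant biadditive maps on $\bF_p\LS{t}$ in
\cite[Section~7]{GW2}. We regard these maps as a module over a one-dimensional ring, and
show that further symmetries force them to be torsion elements. Representations are then built
one layer at a time, in the spirit of the extension method of Hochschild and Mostow~\cite{HM}.

\medskip\noindent
{\bf Structure of the article.} Section~\ref{secprel} collects known facts.
Section~\ref{secnil} reduces Theorem~A to nilpotent $p$-groups.
Matrix coefficients are studied in Section~\ref{secreg} and biadditive maps in
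Section~\ref{secbi}. Theorem~A is proved in Section~\ref{secA}, and Theorems B and~C in
Section~\ref{secBC}. Section~\ref{secD} contains the proof of Theorem~D and examples,
and Section~\ref{secopen} an open problem.

\section{Preliminaries and notation}\label{secprel}
We write $\N=\{1,2,\ldots\}$, ${}^gx=gxg^{-1}$ and $[g,x]={}^gx\,x^{-1}$.
The letter $\alpha$ denotes the contractive automorphism of any contraction group,
including subgroups, quotients and products. A \emph{morphism} is a continuous homomorphism
commuting with~$\alpha$. For a finite group~$F$, we let $F\LS{t}$ be the
restricted product $F^{(-\N)}\times F^{\N\cup\{0\}}$ with the right shift.

\begin{numba}\label{facts}
The following results will be used freely.
\begin{itemize}
\item[(a)] The factors in (\ref{deco}) are stable under all automorphisms of~$G$.
Each Lie factor is a nilpotent real or $p$-adic Lie algebra with the Campbell--Hausdorff
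multiplication, and its automorphisms are Lie algebra automorphisms
\cite[Theorem~A, Sections 2 and~3]{GW2}.
\item[(b)] A torsion contraction group $G$ is totally disconnected and has finite exponent. It has a compact
open subgroup $U$ with $\alpha(U)\sub U$, and the groups $\alpha^n(U)$, $n\in\Z$, cover $G$ and form
a basis of identity neighbourhoods. It has a composition series with factors $F\LS{t}$, where $F$ is a
finite simple group. The length $\ell(G)$ of such a series is additive in extensions \cite{GW1,GW2}.
\item[(c)] A morphism has closed image and is open onto its image. A surjective morphism has a continuous section
taking $e$ to~$e$ \cite[Theorems C and~G]{GW2}.
\item[(d)] A torsion contraction group with an open pro-nilpotent subgroup is the direct product of
finitely many closed $p$-torsion subgroups \cite[Theorem~A]{GW2}. A contraction group which is a $p$-group is
nilpotent \cite[Theorem~1]{GW3}.
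\item[(e)] An abelian contraction group of exponent $p$ is a finite-dimensional vector space over $\bF_p\LS{t}$,
with $\alpha$ acting as~$t$ \cite[Theorem~E]{GW2}. Morphisms between such groups are therefore linear.
\end{itemize}
\end{numba}

\begin{numba}
An \emph{operator group} for $G$ is a subgroup $A$ of $\Aut(G,\alpha)$ containing~$\alpha$.
Once $A$ is fixed, \emph{stable} means $A$-stable. \emph{Rank-one factors for $A$} are defined
as in the introduction, with $A$ in place of $\Aut(G,\alpha)$. If $G$ has no rank-one factor
for~$A$, then it has none for any larger operator group. Nor has a quotient of $G$ by a stable
closed normal subgroup, for the induced operator group.
\end{numba}

\begin{la}\label{crit}
Let $\beta\in A$. Suppose that $G$ has a finite subnormal series of closed subgroups, stable under
$\alpha$ and~$\beta$, whose factors are abelian. If $\beta^m-\alpha^n$ is surjective on each factor for all
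$m\in\N$ and $n\in\Z$, then $G$ has no rank-one factor for~$A$.
\end{la}
\begin{proof}
If $G/N$ were one, then some $\gamma=\beta^m\alpha^{-n}$ with $m\in\N$ would act trivially on it. So $N$ would contain
$x^{-1}\gamma(x)$ for all $x\in G$. Going up the series, we would get $N=G$.
\end{proof}

\section{Reduction to nilpotent {\boldmath$p$}-groups}\label{secnil}
In this section, $G$ is a torsion contraction group without rank-one factors for an operator group~$A$.

\begin{la}\label{fincentral}
Let $\Sigma$ be an $A$-invariant set of finite normal subgroups of $G$ which consists of finitely many
$\alpha$-orbits. Then each $S\in\Sigma$ is central.
\end{la}
\begin{proof}
Let $A_0$ be the group of all elements of $A$ which fix $S$ pointwise. By hypothesis, $\langle\alpha\rangle A_0$ has
finite index in~$A$. The set $\bigcup_{n\in\Z}\alpha^n(S)$ is invariant under conjugation and
is fixed pointwise by~$A_0$. Hence $A_0$ acts trivially on $G/N$, where $N$ is the centralizer of this set.
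It follows that $N=G$.
\end{proof}

\begin{prop}\label{nilp}
The group $G$ is nilpotent and is the direct product of finitely many closed $p$-torsion subgroups.
\end{prop}
\begin{proof}
We use induction on $\ell(G)$, and may assume $G\neq\{e\}$. Let $Z$ be minimal among the non-trivial stable closed normal subgroups of~$G$.
The assertion holds for $Q:=G/Z$. By minimality, $Z$ is either topologically perfect, or abelian of prime exponent.

\emph{Suppose first that $Z$ is topologically perfect.} Let $\cM$ be the set of open normal subgroups $M$ of $Z$
for which $Z/M$ is a non-abelian finite simple group. The top factor of a composition series of $Z$
shows that $\cM\neq\emptyset$, so $\bigcap\cM=\{e\}$ by minimality. No proper open subgroup is stable under a
non-trivial power of~$\alpha$. Thus $\langle\alpha\rangle$ acts freely on~$\cM$. Given $M_1,\ldots,M_k$ in distinct orbits,
put $F:=\prod_jZ/M_j$ and consider the morphism
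\[
\iota\colon Z\to F\LS{t},\quad z\mto\big(\alpha^{-i}(z)M_j\big)_{i\in\Z,\,1\leq j\leq k}.
\]
Its coordinates have distinct kernels and non-abelian simple images, so $Z$ maps onto any finite product of
them. Fix $(i,j)$ and let $z\in Z$ be non-trivial in this coordinate. Choose $z_n\in Z$ whose $(i,j)$-coordinate is a
fixed element not commuting with that of~$z$, and whose other coordinates $(i',j')$ with $|i'|\leq n$ are trivial.
Then $\iota([z,z_n])$ converges to a non-trivial element supported at $(i,j)$. As $\iota(Z)$ is closed, it contains
every coordinate subgroup. So $\iota$ is onto and $k\leq\ell(Z)$. If we use all the orbits, $\iota$ is an isomorphism.

The minimal normal subgroups of $Z$ are now the coordinate subgroups. They form $k$ orbits under $\alpha$
and are permuted by $G$ and~$A$. Let $S$ be one of them, and suppose ${}^gS=\alpha^n(S)$ with $g\in G$ and $n\in\N$.
Then $\phi(x):=g^{-1}\alpha^n(x)g$ stabilizes~$S$. But $\phi^m(x)$ is a conjugate of $\alpha^{nm}(x)$ by an element of a
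fixed compact subgroup, so $\phi$ is contractive, which is absurd. Hence each $S$ has at most $k$ conjugates in~$G$.
The normal closures of these groups are finite and non-central, contrary to Lemma~\ref{fincentral}.

\emph{Thus $Z$ is abelian of prime exponent~$q$.} We claim that the $p$-torsion subgroup $Q_p$ of $Q$ acts
trivially on $Z$ for each prime $p\neq q$. Otherwise, let $Y\neq\{e\}$ be the centre of the quotient of $Q_p$ by the kernel
of its action. The actions of $Y$ and $G$ on $Z$ commute. Choose a compact open subgroup $Y_0$ of $Y$ with
$\alpha(Y_0)\sub Y_0$, and put $Y_n:=\alpha^n(Y_0)$. Since $Y_n$ is a pro-$p$-group, averaging over $Y_n$ defines
a continuous projection $e_n$ of $Z$ onto the group of $Y_n$-fixed points. These projections commute with $G$ and satisfy
\[
e_ne_{n+1}=e_{n+1}e_n=e_n,\qquad\alpha e_n=e_{n+1}\alpha,\qquad\lim_{n\to\infty}e_nz=z.
\]
Put $D_n:=(e_{n+1}-e_n)Z=\alpha^n(D_0)$. If $D_0$ were trivial, every $e_n$ would be the identity and $Y$ would act trivially.
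So $D_0\neq\{0\}$. Elements of $D_0$ which are linearly independent over $\bF_q$ remain so over $\bF_q\LS{t}$, as one sees
by applying the projections $e_{n+1}-e_n$ to a relation. Hence $D_0$ is a finite normal subgroup of~$G$.

Let $\Sigma$ be the set of finite minimal normal subgroups of $G$ inside $Z$ on which $Y$ acts non-trivially.
This set is $A$-invariant, and contains any minimal normal subgroup inside~$D_0$. On $S\in\Sigma$, each $e_n$ is $0$ or
the identity, and both cases occur. So $S\sub D_n$ for some~$n$, and $\Sigma$ consists of finitely many $\alpha$-orbits.
This contradicts Lemma~\ref{fincentral} and proves the claim.

Let $U$ be a compact open subgroup of~$G$. As $U/(U\cap Z)$ is pro-nilpotent, the Sylow $q$-subgroup of $U$ is normal.
For a Sylow $p$-subgroup $P$ with $p\neq q$, the normal subgroup $P(U\cap Z)$ is a direct product by the claim, so $P$
is normal as well. Thus $U$ is pro-nilpotent, and \ref{facts}\,(d) applies.
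\end{proof}

\section{Regular functions}\label{secreg}
Fix a prime~$p$. Let $K:=\bF_p\LS{t}$ and let $\Omega$ be an algebraic closure of~$K$.
A \emph{$p$-contraction group} is a contraction group which is a $p$-group. Throughout this section, $H$ is such a group.
By \ref{facts}\,(e), the quotient $H/\Phi(H)$ by $\Phi(H):=\overline{[H,H]H^p}$ is a finite-dimensional $K$-vector space.

For a function $f$ on $H$ with values in a $K$-vector space, we put
\[
\alpha^*f:=f\circ\alpha,\qquad\partial f(x,y):=f(x)+f(y)-f(xy).
\]
We call $f$ \emph{$\alpha$-finite} if $P(\alpha^*)f=0$ for some non-zero $P\in K[T]$.
A \emph{character} of $H$ is a continuous homomorphism $H\to(K,+)$.

\begin{la}\label{divis}
If $0\neq P\in K[T]$, then $P(\alpha^*)$ is surjective on the space of characters of $H$ and has finite-dimensional kernel there.
\end{la}
\begin{proof}
We may assume $H=K$. After a finite extension of the field of values, we may also assume $P=T-c$.
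Characters $\mu$ correspond to the sequences $a_n=\mu(t^n)$, $n\in\Z$, with $a_n\to0$ as $n\to+\infty$.
We have to solve $a_{n+1}-ca_n=b_n$ for such a sequence $(b_n)$. The case $c=0$ is trivial. If $0<|c|<1$, each choice of $a_0$ gives
exactly one solution. If $|c|\geq1$, the unique solution is $a_n=-\sum_{j\geq0}c^{-j-1}b_{n+j}$.
\end{proof}

\begin{numba}\label{regdef}
A \emph{representation} of $(H,\alpha)$ is a continuous homomorphism $\rho\colon H\to\GL_n(K)$ such that
$\rho(\alpha(x))=a\rho(x)a^{-1}$ for some fixed $a\in\GL_n(K)$. A function $H\to K$ is \emph{regular} if it is a
linear combination of matrix entries of a representation. Equivalently, it belongs to a finite-dimensional space of
continuous functions which is invariant under right translations and under~$\alpha^*$.
The second description shows that regular functions are $\alpha$-finite. It also shows that a regular function which is constant on the cosets of
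an $\alpha$-stable closed normal subgroup $N$ is regular on~$H/N$.

The regular functions form an algebra $\cO(H)$, and
\[
\cO(H\times H')=\cO(H)\otimes\cO(H'),
\]
because $\rho(x,x')=\rho(x,e)\rho(e,x')$. A continuous map $\phi\colon H\to H'$ is \emph{regular} if
$\cO(H')\circ\phi\sub\cO(H)$. Morphisms, constant maps, the group multiplication and inversion are regular.
A map into a direct product is regular if its components are.

Let $\cO_\Omega(H)$ be the $\Omega$-span of $\cO(H)$. Composition with a $K$-linear map $\Omega\to K$ takes $\cO_\Omega(H)$ to $\cO(H)$.
The additive functions in $\cO_\Omega(H)$ will be called \emph{regular $\Omega$-characters}.
\end{numba}

\begin{la}\label{regcrit}
If $f\colon H\to K$ is continuous and $\alpha$-finite, and $\partial f$ is regular, then $f$ is regular.
\end{la}
\begin{proof}
The functions $\partial f(\cdot,y)$ and the constants lie in a finite-dimensional space $V$ which is invariant under right translations and~$\alpha^*$.
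The span of $V$ and the functions $(\alpha^*)^jf$, $j\geq0$, has the same properties.
\end{proof}

\begin{la}\label{locfin}
Each finite subset of $\cO(H)$ lies in a finite-dimensional subspace of $\cO(H)$ which is invariant under translations and under $\Aut(H,\alpha)$.
\end{la}
\begin{proof}
Let $I$ be the augmentation ideal of the group algebra $K[H]$, and $0\neq P\in K[T]$ with $P(1)=0$.
Let $\cF_n$ be the space of continuous functions $H\to K$ which vanish on $I^n$ and all of whose two-sided translates are killed by $P(\alpha^*)$.
It is invariant under translations and under $\Aut(H,\alpha)$. Since $H$ is a $p$-group, its representations are unipotent.
So the given functions lie in $\cF_n$ for suitable $P$ and~$n$.

It remains to see that $\cF_n$ is finite-dimensional. The space $\cF_1$ consists of the constants.
If $f\in\cF_{n+1}$, then $f(e)-\partial f$ belongs to $\cF_n$ in each variable separately. This function vanishes only if
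$f-f(e)$ is a character killed by $P(\alpha^*)$. The assertion follows by induction, using Lemma~\ref{divis}.
\end{proof}

\begin{la}\label{abreg}
Let $W=K^d$, with $\alpha$ acting as~$t$.
\begin{itemize}
\item[\rm(a)] Each finite subset of $\cO_\Omega(W)$ lies in $\Omega[\mu_1,\ldots,\mu_r]$ for some algebraically independent regular $\Omega$-characters $\mu_j$.
\item[\rm(b)] A map $H\to W$ is regular if and only if its coordinates are regular functions.
\end{itemize}
\end{la}
\begin{proof}
(a) Let $\rho$ be a representation of $(W,\alpha)$ and $\mathbf W$ the Zariski closure of $\rho(W)$ in $\GL_n(\Omega)$.
The preimage of its identity component is closed, $\alpha$-stable and of finite index, hence all of~$W$. So $\mathbf W$ is connected, commutative and
killed by~$p$. It is therefore a vector group \cite[Theorem~3.4.7]{Spr}. Take its coordinates, composed with~$\rho$.

(b) The coordinates of $W$ are regular by Lemma~\ref{regcrit}. For the converse, (a) shows that it suffices to prove
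$\mu\circ f\in\cO(H)$ for $f\in\cO(H)$ and a regular character $\mu$ of~$K$.
Let $M$ be the finite-dimensional space of characters of $K$ killed by some $P(\alpha^*)$ which kills~$\mu$.
The formula $(\sigma(c)\nu)(x):=\nu(cx)$ defines a continuous ring homomorphism $\sigma\colon K\to\End_K(M)$, and $\mu(c)=(\sigma(c)\mu)(1)$.
Applying $\sigma$ to the entries of a representation affording $f$ gives a representation affording $\mu\circ f$.
\end{proof}

Let $Z$ be an $\alpha$-stable closed central subgroup of $H$ of exponent~$p$, written additively when it occurs as a set of values.
A \emph{retraction} onto $Z$ is a continuous map $r\colon H\to Z$ with $r(e)=0$ and $r(zx)=z+r(x)$ for all $z\in Z$ and $x\in H$.

\begin{la}\label{coords}
Let $H=H_0\geq\cdots\geq H_n=\{e\}$ be a central series of $\alpha$-stable closed subgroups whose factors $W_j=H_j/H_{j+1}$ have exponent~$p$.
Suppose that there are regular retractions $r_j\colon H/H_{j+1}\to W_j$. Then
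\[
(r_i,\ldots,r_{n-1})\colon H_i\to W_i\times\cdots\times W_{n-1}
\]
is a regular bijection with regular inverse, for each~$i$. In particular, $H_i\to W_i$ has a regular section taking $0$ to~$e$,
and a regular map into $H$ with values in $H_i$ is regular as a map into~$H_i$.
\end{la}
\begin{proof}
The $r_j$ restrict to regular retractions for~$H_i$, so we may assume $i=0$. The regular map $x\mto r_{n-1}(x)^{-1}x$ is constant on the
cosets of $W_{n-1}$, and thus defines a regular section $s\colon H/W_{n-1}\to H$. Then $(\bar x,w)\mto w\,s(\bar x)$ is a regular inverse of
$x\mto(xW_{n-1},r_{n-1}(x))$. Now use induction on~$n$.
\end{proof}

For a function $\tau$ of two variables on an abelian group, put
\[
\partial\tau(u,v,w):=\tau(v,w)-\tau(u+v,w)+\tau(u,v+w)-\tau(u,v).
\]
The proof of the next lemma begins with a form of the principle that the cohomology of vector groups is detected on finite subgroups (cf.\ \cite{CPSK}).

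\begin{la}\label{cochain}
Let $W=K^d$ and let $\tau\colon W\times W\to K$ be continuous. Assume that $\partial\tau$ and $\tau(u,v)-\tau(v,u)$ are regular, and that
$\pi_\tau(w):=\sum_{j=1}^{p-1}\tau(jw,w)$ is $\alpha$-finite. Then $\tau-\partial g$ is regular for some continuous $g\colon W\to K$ with $g(0)=0$.
\end{la}
\begin{proof}
We may subtract regular functions from~$\tau$, as they satisfy the hypotheses. Fix a $K$-linear projection $\Omega\to K$.

By Lemma~\ref{abreg}\,(a), we have $\partial\tau\in\cP^{\otimes3}$, where $\cP$ is the space of polynomials of degree less than $p^m$ in each of
certain algebraically independent regular $\Omega$-characters $\mu_j$. List the functions $\mu_j^{p^l}$ with $0\leq l<m$ as $\lambda_1,\ldots,\lambda_N$.
They are linearly independent, and the monomials in them with exponents less than $p$ form a basis of~$\cP$.
Choose $w_1,\ldots,w_N\in W$ with $\det(\lambda_i(w_j))\neq0$. These elements generate a subgroup $W'\cong\bF_p^N$.
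The algebra of functions $W'\to\Omega$, filtered by degree, has the associated graded algebra $\Omega[X_1,\ldots,X_N]/(X_1^p,\ldots,X_N^p)$,
and this presentation is unchanged by invertible linear substitutions. Hence restriction maps $\cP$ bijectively onto the functions on~$W'$.
Let $\tau_1\in\cP^{\otimes2}$ agree with $\tau$ on $W'\times W'$. Then $\partial\tau_1\in\cP^{\otimes3}$ agrees with $\partial\tau$ on $(W')^3$, and hence everywhere.
Subtracting the projection of $\tau_1$ and a constant, we may assume that $\tau$ is a normalized $2$-cocycle.

Now $\tau(u,v)-\tau(v,u)$ is biadditive, alternating and regular. Write it as $\sum c_{ij}\nu_i(u)\nu_j(v)$ with linearly independent regular characters~$\nu_i$.
Then $c_{ij}=-c_{ji}$ and $c_{ii}=0$. (If $p=2$, the latter follows from $(\sum_i\sqrt{c_{ii}}\,\nu_i)^2=0$.)
Subtracting $\sum_{i<j}c_{ij}\nu_i(u)\nu_j(v)$, we may assume that $\tau$ is symmetric.

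The extension $K\times_\tau W$ is now abelian, and its $p$th power map is given by~$\pi_\tau$. Thus $\pi_\tau$ is an $\alpha$-finite character.
By Lemma~\ref{regcrit}, $\nu:=\pi_\tau^{1/p}$ is a regular $\Omega$-character. The integer polynomial $C(X,Y):=(X^p+Y^p-(X+Y)^p)/p$ is a symmetric cocycle, and
$\sum_{j=1}^{p-1}C(jX,X)\equiv X^p$ modulo~$p$. Subtracting the projection of $C(\nu(u),\nu(v))$, we may assume $\pi_\tau=0$.

Then $K\times_\tau W$ is abelian of exponent~$p$. If $b_1,\ldots,b_d$ is a basis of~$W$, the formula
$\sum c_{nj}t^nb_j\mto\sum c_{nj}\,(0,t^nb_j)$, with $c_{nj}\in\bF_p$, defines a continuous homomorphic section of this extension.
Writing it as $w\mto(-g(w),w)$, we get $\tau=\partial g$.
\end{proof}

\section{Equivariant biadditive maps}\label{secbi}
The following proposition is the only place, apart from Section~\ref{secnil}, where rank-one factors enter the proof of Theorem~A.

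\begin{prop}\label{key}
Let a group $A$ act linearly on finite-dimensional $K$-vector spaces $V_1,V_2,V_3$, and let $\alpha$ be a central element of $A$ which acts as $t$ on each of them.
Assume that $V_1$ has no rank-one factor for~$A$. Then there are a finite set $S\sub A$ containing $\alpha$ and a non-zero polynomial
$\sum_jc_jT^j\in K[T]$ such that
\[
\sum_jc_j\,\omega(u,t^jv)=0\quad\mbox{for all $u\in V_1$, $v\in V_2$}
\]
whenever $\omega\colon V_1\times V_2\to V_3$ is continuous, biadditive and equivariant under each $\phi\in S$, in the sense that $\omega(\phi u,\phi v)=\phi\,\omega(u,v)$.
\end{prop}
\begin{proof}
Let $t_1,t_2$ be indeterminates, $t_3:=t_1t_2$ and
\[
R:=\bF_p[\![t_1,t_2]\!][t_3^{-1}].
\]
This ring contains the three copies $K_i:=\bF_p\LS{t_i}$ of~$K$. Let $L$ be an algebraic closure of its field of fractions, $\Omega_i$ the algebraic closure of
$K_i$ in~$L$, and $\widetilde V_i$ the $L$-vector space obtained from $V_i$ by extending scalars along $t\mto t_i$.
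Let $D$ be a bound for the dimensions of the~$V_i$.

\emph{Step 1: a valuation argument.} Choose $m\in\N$ such that the $m$th power of every non-zero element of $\Omega$ of degree at most $D^2$ over $K$ has the form
$t^n(1+\varepsilon)$ with $n\in\Z$ and $|\varepsilon|<1$. Suppose that $\lambda_i\in\Omega_i^\times$ satisfy $\lambda_1\lambda_2=\lambda_3$, and that
$\lambda_i$ has degree at most $D^2$ over $K_i$ for $i=2,3$. We claim that
\begin{equation}\label{mono}
\lambda_1^m\in t_1^{\Z},\quad\mbox{and}\quad\lambda_1^m=1\ \mbox{ if $\lambda_2=1$ or $\lambda_3=1$.}
\end{equation}
Extend the $t_2$-adic valuation of $R$ to a valuation $v$ of~$L$. It is trivial on $\Omega_1$ and restricts to the usual valuations on $\Omega_2$ and~$\Omega_3$.
For $i=2,3$, write $\lambda_i^m=t_i^{n_i}(1+\varepsilon_i)$ with $v(\varepsilon_i)>0$. Since $v(\lambda_1)=0$, we have $n_2=n_3$, and thus
$v(\lambda_1^m-t_1^{n_3})>0$. This difference lies in $\Omega_1$, so it is zero. This proves (\ref{mono}).

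\emph{Step 2: every $A$-equivariant $L$-linear map $\widetilde V_1\to\Hom_L(\widetilde V_2,\widetilde V_3)$ is zero.}
Otherwise, some irreducible quotient $U_1$ of $\widetilde V_1$ is a composition factor of $\Hom_L(U_2,U_3)$, where $U_i$ is the semisimplification of
$\widetilde V_i$ for $i=2,3$. The eigenvalues of elements of $A$ on $U_i$ have degree at most $D$ over~$K_i$.
Let $\bA$ be the Zariski closure of the image of $A$ in $\GL(U_2)\times\GL(U_3)$. It acts rationally on $U_1$, and its identity component $\bA^\circ$ is reductive.
Let $A^\circ$ be the preimage of $\bA^\circ$ in~$A$, and $\mathbf T$ a maximal torus of~$\bA^\circ$.

Suppose that the coroot of some root $\chi$ acts non-trivially on~$U_1$. Then it does so on $U_i$ for $i=2$ or $i=3$.
As weights are permuted by the Weyl group, there are $a,b\in\N$ such that $\chi^a$ is a quotient of two weights of $U_1$ and $\chi^b$ is a quotient of two weights of~$U_i$.
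Let $\phi\in A^\circ$ and let $s\in\mathbf T$ be conjugate to the semisimple part of its image. Then $\chi(s)^{ab}$ lies in $\Omega_1$, and has degree at most $D^2$ over~$K_i$.
By (\ref{mono}), $\chi(s)^{abm}=1$. So the eigenvalue $1$ of $\phi^{abm}$ on the Lie algebra of $\bA^\circ$ has algebraic multiplicity greater than $\dim\mathbf T$.
This is a closed condition on $\phi$ which fails for a generic element of~$\mathbf T$. As the image of $A^\circ$ is dense in $\bA^\circ$, we have a contradiction.

Hence $\bA^\circ$ acts on $U_1$ through a torus. There is therefore a non-zero linear form $\psi\colon\widetilde V_1\to L$, factoring through $U_1$, with
$\psi\circ\phi=\lambda(\phi)\psi$ for all $\phi\in A^\circ$, where $\lambda\colon A^\circ\to\Omega_1^\times$ is a homomorphism.
Each $\lambda(\phi)$ is the quotient of an eigenvalue of $\phi$ on $U_3$ by one on~$U_2$, so $\lambda(\phi)^m\in t_1^\Z$ by~(\ref{mono}).
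Thus $\lambda^{-1}(t_1^\Z)$ has finite index in~$A$. Its elements act as powers of $t$ on the non-zero quotient $V_1/(V_1\cap\ker\psi)$.
This is a rank-one factor, contrary to hypothesis.

\emph{Step 3: conclusion.} Let $B$ be the set of continuous biadditive maps $b\colon K\times K\to K$ with $b(tx,ty)=tb(x,y)$. The convergent series
\[
\Big(\Big(\sum c_{ij}t_1^it_2^j\Big)b\Big)(x,y):=\sum c_{ij}\,b(t^ix,t^jy)
\]
make $B$ an $R$-module. Here $K_1$ acts on the first argument, $K_2$ on the second, and $K_3$ on the values.
After a choice of bases, an $\alpha$-equivariant $\omega$ is a tuple of elements of~$B$, and equivariance under $\phi\in A$ is a system of homogeneous linear equations for this tuple, with
coefficients in~$R$. The same equations, with unknowns in~$L$, describe the $\phi$-equivariant $L$-bilinear maps $\widetilde V_1\times\widetilde V_2\to\widetilde V_3$.
By Step~2, the equations coming from some finite set $S\ni\alpha$ have no non-zero solution in~$L$. By Cramer's rule, some non-zero $\Delta\in R$ kills every $S$-equivariant~$\omega$.

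We may assume that $\Delta\in\bF_p[\![t_1,t_2]\!]$ is divisible by neither $t_1$ nor~$t_2$. Then $\bF_p[\![t_1,t_2]\!]/(\Delta,t_3)$ is finite.
By Nakayama's Lemma for complete rings, $R/\Delta R$ is finite-dimensional over~$K_3$. So $\Delta R$ contains a non-zero polynomial in $t_2$ with coefficients in~$K_3$, as required.
\end{proof}

\section{Proof of Theorem A}\label{secA}
Let $H$ be a $p$-contraction group. As $H$ is nilpotent of finite exponent, the closures of the terms of its lower exponent-$p$ central series form a finite central series.
It is stable under every operator group and has factors of exponent~$p$.

\begin{prop}\label{main}
Let $E$ be a $p$-contraction group without rank-one factors for an operator group~$A$, and $Z$ a stable closed central subgroup of exponent~$p$.
Then there is a regular retraction $E\to Z$.
\end{prop}
\begin{proof}
We use induction on $\ell(E)$, and may assume $Z\neq\{e\}$. Let $Q:=E/Z$, and choose a stable closed central series $Q=Q_0\geq\cdots\geq Q_n=\{e\}$ with factors of exponent~$p$.
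By induction, Lemma~\ref{coords} applies to this series. Let $E_i$ be the preimage of $Q_i$ in~$E$.
Conjugation defines an action of $Q$ on~$E_i$. For a retraction $f\colon E_i\to Z$, the function $\partial f$ is defined on $Q_i\times Q_i$, and
\[
F(q,x):=f({}^qx)-f(x)
\]
is defined on $Q\times Q_i$. We show by descending induction on $i$ that $f$ can be chosen so that \emph{both $f$ and $F$ are regular}.
For $i=n$, take $f=\id_Z$. The case $i=0$ is the proposition.

Suppose that $f$ has been found on $E_{i+1}$, and put $W:=Q_i/Q_{i+1}$. Functions on $W$ will be regarded as functions on $Q_i$ and~$E_i$.
Choose a regular section $s\colon W\to Q_i$ and a continuous lift $\tilde s\colon W\to E_i$ of it, with $\tilde s(0)=e$. Extend $f$ to a retraction of $E_i$ by
\[
f(x\tilde s(w)):=f(x)\quad\mbox{for $x\in E_{i+1}$ and $w\in W$.}
\]
We write $\equiv$ for equality up to a regular function of all the variables involved.

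\emph{Step 1: $\partial f\equiv\tau$ for a continuous function $\tau\colon W\times W\to Z$.}
Let $y=x\tilde s(w)$ and $y'=x'\tilde s(w')$ with $x,x'\in E_{i+1}$. Put $x'':={}^{s(w)}x'$ and $\kappa:=\tilde s(w)\tilde s(w')\tilde s(w+w')^{-1}\in E_{i+1}$.
Then $yy'=xx''\kappa\,\tilde s(w+w')$, whence
\[
\partial f(y,y')=\partial f(x,x'')+\partial f(xx'',\kappa)-F(s(w),x')-f(\kappa).
\]
By Lemma~\ref{coords}, the images of $x,x',x'',\kappa$ in $Q_{i+1}$ are regular functions of the images of $y,y'$ in~$Q_i$.
So the first three terms on the right are regular. The last depends only on $(w,w')$.

\emph{Step 2: $F$ is biadditive and equivariant up to regular functions.} We claim that, for $q,q'\in Q$, $x,y\in Q_i$ and any fixed $\phi\in A$,
\begin{align}
F(q,xy)&\equiv F(q,x)+F(q,y),\label{Fa}\\
F(qq',x)&\equiv F(q,x)+F(q',x),\label{Fb}\\
F(\phi q,\phi x)&\equiv\phi F(q,x).\label{Fc}
\end{align}
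The two sides of (\ref{Fa}) differ by $\partial f({}^qx,{}^qy)-\partial f(x,y)$. This is regular by Step~1, as $Q$ acts trivially on~$W$.
Next, $F(qq',x)=F(q,[q',x]x)+F(q',x)$. Now (\ref{Fb}) follows from (\ref{Fa}), because $[q',x]\in Q_{i+1}$ and $F$ is regular on $Q\times Q_{i+1}$.

For (\ref{Fc}), consider $h:=f\circ\phi-\phi\circ f$, which is a function on~$Q_i$. It is regular on $Q_{i+1}$, and $\partial h$ is the sum of a regular function and a function on $W\times W$.
The identity
\[
h(xs(w))=h(x)+h(s(w))-\partial h(x,s(w))\quad(x\in Q_{i+1},\ w\in W)
\]
shows that $h$ is the sum of a regular function and a function on~$W$. Hence $h({}^qx)-h(x)$ is regular, and this is the difference of the two sides of~(\ref{Fc}).

\emph{Step 3: $F$ is regular.} For $P=\sum c_jT^j\in K[T]$, put $(PF)(q,x):=\sum c_jF(q,\alpha^jx)$.
Let $S$ be the finite set given by Proposition~\ref{key} for the spaces $Q/\Phi(Q)$, $Q_i/\Phi(Q_i)$ and~$Z$.
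Consider the error terms in (\ref{Fa}), (\ref{Fb}), and (\ref{Fc}) for $\phi\in S$. Each is a finite sum of products of a function of the $Q$-variables and a regular function of the $Q_i$-variables.
So a single non-zero polynomial $P$, acting on the $Q_i$-variables, kills all of them. Then $PF$ is a homomorphism in each variable and is $S$-equivariant.
By Proposition~\ref{key}, we have $P'F=0$ for a non-zero multiple $P'$ of~$P$.

Let $\mathcal V$ be the span of the coordinates of the functions $F(q,\cdot)$, $q\in Q$. Its members are killed by $P'(\alpha^*)$.
By (\ref{Fa}), $\partial\mathcal V$ is a finite-dimensional space of regular functions. Lemmas \ref{divis} and~\ref{regcrit} show that $\mathcal V$ is a finite-dimensional subspace of $\cO(Q_i)$.
Consequently, the span $\mathcal U$ of the coordinates of the functions $F(\cdot,x)$ is finite-dimensional, and the coordinates of $F$ lie in $\mathcal U\otimes\mathcal V$.
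By (\ref{Fc}) for $\phi=\alpha$, we have $\alpha^*\mathcal U\sub\mathcal U+\cO(Q)$, so the members of $\mathcal U$ are $\alpha$-finite.
By (\ref{Fb}) and Lemma~\ref{regcrit}, they are regular. Hence $F$ is regular.

\emph{Step 4: making $f$ regular.} The coordinates of $\tau$ satisfy the hypotheses of Lemma~\ref{cochain}. First, $\partial\tau$ is regular by Step~1, since $\partial\partial f=0$.
Second,
\[
\partial f(x,y)-\partial f(y,x)=f(yx)-f(xy)=-F(x,yx)
\]
is regular, whence so is $\tau(u,v)-\tau(v,u)$. Third, $\sum_{j=1}^{p-1}\partial f(x^j,x)=-f(x^p)$ is $\alpha$-finite, because $x^p\in E_{i+1}$ and $f$ is $\alpha$-finite on $E_{i+1}$.
Hence $\pi_\tau$ is $\alpha$-finite.

Subtracting from $f$ a continuous function on $W$ which vanishes at $0$ yields another retraction, with the same $F$ and the same restriction to $E_{i+1}$.
By Lemma~\ref{cochain}, we may thus assume that $\partial f$ is regular. Choose $P\neq0$ such that $P(\alpha^*)$ kills $\partial f$ and $f|_{E_{i+1}}$.
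Then $P(\alpha^*)f$ is a continuous homomorphism $W\to Z$. By Lemma~\ref{divis}, it equals $P(\alpha^*)\xi$ for a continuous homomorphism $\xi\colon W\to Z$.
Now $f-\xi$ is regular by Lemma~\ref{regcrit}, and the induction is complete.
\end{proof}

\noindent{\bf Proof of Theorem A.}
Let $A:=\Aut(G,\alpha)$. By \ref{facts}\,(a) and Proposition~\ref{nilp}, $G$ is a finite direct product of stable Lie factors and stable $p$-contraction groups without rank-one factors for~$A$.
We can treat the factors one at a time.

Consider a Lie factor with Lie algebra $\cg$ of nilpotency class~$c$, and let $I$ be the augmentation ideal of the enveloping algebra $U(\cg)$.
Then $\cg$ embeds in the finite-dimensional algebra $U(\cg)/I^{c+1}$ (see \cite{Bir}), on which $A$ acts by automorphisms. Left multiplication by $\exp(x)$, for $x\in\cg$, gives the required representation.

Now let $H$ be a $p$-torsion factor. By Proposition~\ref{main} and Lemma~\ref{coords}, there are $f_1,\ldots,f_d\in\cO(H)$ which define a homeomorphism $H\to K^d$.
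By Lemma~\ref{locfin}, they lie in a finite-dimensional space on which $H\rtimes A$ acts, with $H$ acting by right translations. Call this representation~$\rho$.
Since $f_j(x)=(\rho(x)f_j)(e)$, it maps $H$ homeomorphically onto its image. The image is locally compact and hence closed.
It consists of unipotent matrices, so it is unitriangular in a suitable basis by Kolchin's Theorem.\Punkt

\section{Polynomial coordinates}\label{secBC}
\begin{numba}\label{types}
Let $k$ be a finite extension of~$K$, viewed as a contraction group under multiplication by~$t$. The field $k$ acts on its regular $\Omega$-characters by $(c\mu)(x):=\mu(cx)$.
This action is locally finite, by Lemma~\ref{divis}. Hence every regular $\Omega$-character is a sum of generalized eigenvectors.
The eigenvalue of such a vector $\mu\neq0$ is a continuous field embedding $\sigma$ of $k$ into a finite extension of~$K$. We say that $\mu$ has \emph{type}~$\sigma$.
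Since the characteristic is~$p$, we then have
\begin{equation}\label{semilin}
\mu(c^{p^e}x)=\sigma(c)^{p^e}\mu(x)\quad\mbox{for all $c,x\in k$ and all large $e$.}
\end{equation}
\end{numba}

\noindent{\bf Proof of Theorem B.}
Proposition~\ref{main} and Lemma~\ref{coords} give coordinates $x_1,\ldots,x_d$ on $G$ such that $\partial x_i$ is a regular function of the coordinates of index less than $i$ of its two arguments.
Given $e_i\geq0$, we can replace $x_i$ by the $K$-valued coordinates $x_{il}$ defined by
\[
x_i=\sum_{0\leq l<p^{e_i}}t^l\,x_{il}^{\,p^{e_i}}.
\]
These are regular characters of~$x_i$. So $\partial x_{il}$ is again a regular function of the earlier coordinates, by Lemma~\ref{abreg}\,(b).
By Lemma~\ref{abreg}\,(a) and \ref{types}, it is a polynomial in finitely many characters of these coordinates, each of which has a type.
Choose $e_d,e_{d-1},\ldots,e_1$ in this order, with $e_i$ so large that (\ref{semilin}) holds with $e=e_i$ for all characters $\mu$ of $x_i$ which occur in the $\partial x_{jl}$ with $j>i$.
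Then $\mu(x_i)=\sum_l\mu(t^l)\sigma(x_{il})^{p^{e_i}}$, and the $x_{il}$ are coordinates of the required kind.\Punkt

\noindent{\bf Proof of Theorem C.}
Let $p$ be the characteristic of~$k$. Put $\alpha:=\delta_t$ and $A:=\delta(k^\times)$, and regard $k$ as a subfield of~$\Omega$. Then $G$ is a $p$-contraction group.
It has no rank-one factor for~$A$, by Lemma~\ref{crit} with $\beta=\delta_{1+t}$.

Write $k(n)$ for the group $k$ with the action $\delta_c(x)=c^nx$. The decomposition $k=\bigoplus_{l<p}t^lk^p$ shows that $k(pn)\cong k(n)^p$.
If $p\nmid n$, the $n$th powers generate $k$ as a ring, so $k(n)$ has no proper non-trivial stable subgroup.
Refine a stable closed central series of $G$ with factors of exponent $p$ to a maximal one, $G=G_0\geq\cdots\geq G_s=\{e\}$.
The Jordan--H\"older argument applies, by \ref{facts}\,(c). It shows that $G_j/G_{j+1}\cong k(n_j)$ for some $n_j\in\N$.
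A character of $k$ is killed by a non-zero polynomial in $t^{n}$ if and only if it is killed by one in~$t$. So the regular functions on $k(n)$ do not depend on~$n$.

Say that a function $f$ has \emph{weight} $\chi\colon k^\times\to\Omega^\times$ if $f\circ\delta_c^{p^e}=\chi(c)^{p^e}f$ for all $c$ and all large~$e$.
As $A$ is abelian, Lemma~\ref{locfin} shows that $\cO_\Omega$ is the direct sum of its weight spaces, for every $p$-contraction group on which $A$ acts.
Let $r_j\colon G/G_{j+1}\to k(n_j)$ be a regular retraction. Replace it by its component of weight $c^{n_j}$, followed by a $k$-linear projection $\Omega\to k$.
The result is again a regular retraction. So we may assume that $r_j$ has weight~$c^{n_j}$.

If $\mu$ has type~$\sigma$, then $\mu\circ r_l$ has weight $\sigma(c)^{n_l}$, by (\ref{semilin}). Now $\partial r_j(x,y)$ is a polynomial in such functions of $x$ and~$y$, with $l<j$.
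It has weight $c^{n_j}$, so all monomials of other weights can be discarded. Each remaining monomial gives an identity
\[
\prod_\nu\sigma_\nu(c)^{m_\nu}=c^{n_j}\quad\mbox{for all $c\in k^\times$,}
\]
with $m_\nu\in\N$, where the $\sigma_\nu$ are the types occurring in the monomial.
Embeddings of $k$, no two of which differ by a power of the Frobenius map, are algebraically independent.
Indeed, a relation could be taken additive by Artin's theorem \cite[Chapter~VI, \S12]{Lan}, and would then contradict the linear independence of distinct embeddings.
Hence each $\sigma_\nu$ has the form $c\mto c^{p^i}$ with $i\in\Z$.

By (\ref{semilin}), there are therefore $e,N\in\N$ such that each $(\partial r_j)^{p^N}$ is a polynomial over $\Omega$ in the coordinates of $r_l(x)$ and $r_l(y)$, $l<j$,
with respect to a basis of $k$ over~$k^{p^e}$. Put $k':=k^{p^{e+sN}}$ and
\[
u_j:=r_j^{\,p^{jN}}\colon G\to k^{p^{jN}}.
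\]
The $p^{lN}$th powers of the coordinates of $r_l$ are $k'$-linear functions of~$u_l$. Thus $\partial u_j$ is a polynomial over $\Omega$ in $k'$-linear functions of the $u_l(x)$ and $u_l(y)$ with $l<j$.
Choose $k'$-bases of the spaces $k^{p^{jN}}$ and apply $k'$-linear forms $\Omega\to k'$. This identifies $G$ with a power of~$k'$, equipped with a triangular group law which is polynomial over~$k'$.
As $k'$ is infinite, the group axioms hold as polynomial identities, and the law defines a split unipotent group over~$k'$. Finally, $k'\cong k$ as topological fields.\Punkt

\section{Linear contraction groups and examples}\label{secD}
{\bf Proof of Theorem D.}
The condition is sufficient by Theorem~A. Conversely, let $(G,\alpha)$ be linear. Then there is an injective morphism from $G$ to a finite product of groups of the form
\[
C(a):=\{g\in\GL_n(\K)\colon a^mga^{-m}\to1\mbox{ as }m\to\infty\},
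\]
with $\alpha$ acting on $C(a)$ as conjugation by~$a$. It is a closed embedding by \ref{facts}\,(c).
We may assume that $\K$ contains the eigenvalues of~$a$. Write $\K^n=\bigoplus_jV_j$, where $V_j$ collects the generalized eigenspaces for the $j$th absolute value of an eigenvalue, in increasing order.
Then $C(a)$ is the corresponding group of block unitriangular matrices.

If $\K$ has characteristic zero, then $C(a)$ is divisible, and so maps trivially to every torsion contraction group.
Otherwise, let $\varpi$ be a uniformizer of $\K$, and let $\beta$ be conjugation by the matrix which acts on $V_j$ as $(1+\varpi)^j$. Then $\beta$ commutes with~$\alpha$.
On each block $\Hom(V_j,V_i)$ of $C(a)$, it acts as the unit $(1+\varpi)^{i-j}$, which has infinite order, while the eigenvalues of $\alpha$ have absolute value less than~$1$.
So $\beta^m-\alpha^l$ is invertible on each block, for all $m\in\N$ and $l\in\Z$. By Lemma~\ref{crit}, applied to the product of the factors of positive characteristic, the whole product has no rank-one factor.\Punkt

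Some hypothesis is needed in Theorem~A, even for nilpotent groups. If $F$ is a non-abelian finite group, then $F\LS{t}$ has an infinite descending chain of centralizers, and hence is not linear.
For the groups constructed in \cite{GW2}, our results give a rigidity statement.

\begin{example}
For $s\in\{0,1\}^\N$, let $G$ be the central extension of $K$ by $Z=K$ defined in \cite[Section~8]{GW2} by the cocycle
\[
\eta_s(x,y)=\sum_{n\geq1}s_nt^n\sum_ix_iy_{i+2n}t^i.
\]
Assume that $s$ is not eventually periodic. \emph{Then every $\beta\in\Aut(G,\alpha)$ acts on $G/Z=K$ as multiplication by a monomial $ct^l$ with $c\in\bF_p^\times$.}

Indeed, $Z$ is the centre of~$G$, and it contains every proper $\alpha$-stable closed normal subgroup. If $\beta$ did not act by a monomial, $G$ would therefore have no rank-one factor.
Proposition~\ref{main} would provide a regular retraction $r\colon G\to Z$, and $[x,y]=r(xy)-r(yx)$ would be a regular function on $G/Z\times G/Z$.
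Its value at $(1,t^l)$, for $l\in\N$, is $s_{l/2}t^{l/2}$ if $l$ is even and $0$ otherwise. So $s$ would satisfy a linear recurrence.
Since $s$ takes only two values, it would be eventually periodic.
\end{example}

The next example is modelled on Higman's Suzuki $2$-groups \cite{Hig}. It shows that ``linear'' cannot be replaced by ``algebraic'' in Theorem~A.

\begin{example}\label{suzuki}
Let $\theta$ be the continuous field automorphism of $K$ with $\theta(t)=t+t^3$. Let $G$ be $K\times K$ with the multiplication
\[
(x,z)(x',z')=(x+x',\,z+z'+x\theta(x')).
\]
The maps $\delta_c(x,z):=(cx,c\theta(c)z)$, $c\in K^\times$, are automorphisms, and $\alpha:=\delta_t$ is contractive.
By Lemma~\ref{crit} with $\beta=\delta_{1+t}$, there is no rank-one factor.

The conjugacy class of $(1,0)$ is $\{1\}\times(\theta-\id)(K)$. The degrees of the polynomials $\theta^n(t)$ show that $\theta$ has infinite order.
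As $K$ is finite over each infinite closed subfield, the kernel of $\theta-\id$ is~$\bF_p$. If the image of $\theta-\id$ were locally closed, it would be closed, and $\theta-\id$ would be a proper map
by the Open Mapping Theorem. But
\[
(\theta-\id)(t^{-p^j})=-\big(t/(1+t^2)\big)^{p^j}\to0\quad\mbox{as $j\to\infty$.}
\]
So this conjugacy class is not locally closed. In the group of rational points of a linear algebraic group over a non-archimedean local field, all conjugacy classes are locally closed
\cite[\S6 and Appendix]{BZ}. Hence $G$ is not isomorphic to such a group.
\end{example}

\section{An open problem}\label{secopen}
Our results do not classify the groups which do have rank-one factors. They also leave open how far the commutation hypothesis can be relaxed.
If an element $g$ of a totally disconnected, locally compact group has a closed contraction group~$U$, then Theorem~A exploits the action of the centralizer of $g$ on~$U$.
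The Levi factor of $g$ also acts on~$U$, and may be larger. This suggests the following question.

\medskip\noindent
\emph{Question.} Let $G$ be a $p$-contraction group, and $L$ a compact group of automorphisms of $G$ which is normalized by~$\alpha$.
Assume that the powers of $\alpha$ act equicontinuously on~$L$, and that $L$ has infinite image on each non-trivial quotient of $G$ by a closed normal subgroup stable under $L$ and~$\alpha$.
Must $G$ admit a faithful continuous finite-dimensional representation over a local field?

\end{document}
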